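\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{reduction}{Reduction Rule}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\probTB}{\textsc{Telephone Broadcast}\xspace}

\title{Short Proofs for Parameterized Broadcasting in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The broadcast problem asks how many rounds a message needs to get from a source to all vertices of a graph, if each vertex that has it calls at most one neighbor per round. Fomin, Fraigniaud, and Golovach proved that the problem is solvable in $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ time on graphs with a feedback edge set of size~$k$. We give a one-page proof: after one reduction rule has removed the leaves, there are at most $(2k)!$ greedy protocols, and it suffices to try them all. We also give short proofs of the other three theorems of their paper, including a kernel with $4k$ vertices for $k=n-t$, where $t$ is the deadline.
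\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{telephone model} of broadcasting~\cite{HHL88}, a source $s$ of a connected graph $G$ holds a message that all other vertices must learn. Time is divided into rounds, and in each round every informed vertex may pass the message to one neighbor. The least number of rounds that suffices is denoted by $b(G,s)$. Computing it is NP-hard in general and takes linear time on trees~\cite{SCH81}.

Fomin, Fraigniaud, and Golovach~\cite{FFG24} were the first to study the problem in the framework of parameterized complexity. The most involved result of their paper extends tractability from trees to graphs that become trees after the deletion of $k$ edges. Our main purpose is to show that this result has a short elementary proof.

\subsection{Our Results}

An instance of \probTB consists of a connected $n$-vertex graph $G$, a source $s$, and an integer $t\geq 0$, and the question is whether $b(G,s)\leq t$. Each theorem below implies the theorem with the same number in the June 2023 arXiv version of~\cite{FFG24}, to which our comparisons refer. No lemma of~\cite{FFG24} is used.

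We begin with a recurrence that gives the $3^n\cdot n^{\Oh(1)}$ bound of~\cite{FFG24} when evaluated directly, and a better bound when evaluated by subset convolution.

\begin{theorem}\label{thm:exact}
There is an algorithm for \probTB with running time $2^n\cdot n^{\Oh(1)}$.
\end{theorem}

Our main contribution is the proof of the next theorem. The \emph{cyclomatic number} of a graph is the least number of edges whose removal destroys all cycles.

\begin{theorem}\label{thm:cyc}
On graphs of cyclomatic number at most $k$, there is an algorithm for \probTB with running time $(2k)!\cdot n^{\Oh(1)}=2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{theorem}

The proof in~\cite{FFG24} cuts the graph at $\Oh(k)$ vertices into trees with one or two points of attachment, and guesses how the message crosses each tree. It then verifies the guess in two stages, using the algorithm for trees and two further subroutines, one for relaying a message through a tree and one for broadcasting from two sources. We need neither the decomposition nor any of these three algorithms. A leaf can be replaced by one reserved round at its neighbor. Once the leaves are gone, a vertex of degree two other than the source has no decision to make, since one of its neighbors is the one that informed it. The remaining decisions are counted by summing degrees.

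For the vertex cover number, the original bound $2^{\Oh(k2^k)}\cdot n^{\Oh(1)}$ has been improved to the following one by Bonnet, Feghali, and Vasilakis~\cite{BFV26}.

\begin{theorem}[\cite{BFV26}]\label{thm:vc}
On graphs of vertex cover number at most $k$, there is an algorithm for \probTB with running time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{theorem}

Here we only shorten their argument. We keep their templates, but guess orders of children in place of time stamps. This removes the need for a lemma on how early the cover can be informed.

The last theorem replaces the kernel with $18k-12$ vertices of~\cite{FFG24}. Its proof has two nontrivial reduction rules and one counting argument.

\begin{theorem}\label{thm:kernel}
Parameterized by $k=n-t\geq 1$, \probTB has a kernel with at most $4k$ vertices.
\end{theorem}

\subsection{Related Work}

Before~\cite{FFG24}, polynomial algorithms were known for unicyclic graphs~\cite{HM08} and for graphs whose $2$-edge-connected components have cyclomatic number bounded by a constant~\cite{DLOY98}. The problem has since been shown NP-complete on graphs with a feedback vertex set of size one~\cite{Tale25}, on cactus graphs~\cite{AKSS25,EGH25}, and on graphs of bounded tree-depth~\cite{EGH25}. It is fixed-parameter tractable for vertex integrity and for distance to a clique~\cite{EGH25,BFV26}. Kar, Patra, Roy, and Sahu~\cite{KPRS26} go below $3^n$ time at the price of an additive error. We know of no proof of Theorem~\ref{thm:cyc} or of a linear kernel other than those in~\cite{FFG24}.

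Several of our ingredients are borrowed. Calling pendant trees as late as possible is a step of the algorithm in~\cite{FFG24}, and it is the textbook way to schedule unit jobs with deadlines~\cite{CLRS09}. Greedy protocols, and the idea of calling leaves last, appear in the vertex cover section of~\cite{FFG24}. What we add for Theorem~\ref{thm:cyc} is to record the late calls in the instance, one leaf at a time, and to observe that the greedy protocols of what remains are few enough to list. The rules for Theorem~\ref{thm:kernel} play the role of the bridge and pendant-vertex rules of~\cite{FFG24}, and calling along a maximum matching in each round is an old heuristic~\cite{SW84}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Parameterized Complexity.}
We follow the terminology of~\cite{CFK15}. A reduction rule is \emph{safe} if it preserves the answer. When a rule of a kernelization \emph{answers} yes or no, it outputs a fixed instance with that answer on at most two vertices.

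\paragraph{Graphs.}
Graphs are finite, simple, and undirected. We write $N_G(v)$ for the neighborhood of $v$, $d_G(v)$ for its degree, and $\dist_G(u,v)$ for the distance. The cyclomatic number of a connected graph $G$ equals $|E(G)|-|V(G)|+1$.

\paragraph{Broadcasting.}
A \emph{protocol} is a set of calls, each made by a vertex to a neighbor in one of the rounds $1,\ldots,t$. The source is informed in round $0$, and any other vertex is informed in the first round in which it is called. A vertex may make at most one call per round, and only in rounds after the one in which it is informed. Note that informing a vertex earlier never makes a call illegal. When we discuss round $r$, the words \emph{informed} and \emph{uninformed} refer to the start of that round.

We allow a vertex to be called several times. If we keep, for each vertex other than $s$, only one call that informs it, then no informing time changes and the calls form a tree rooted at $s$. We call such a protocol a \emph{tree protocol}.

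In a connected graph, some edge joins an informed vertex to an uninformed one as long as both kinds exist. This gives the following.

\begin{observation}\label{obs:slow}
If all but $j$ vertices of a connected graph are informed, and at least one is, then $j$ more rounds suffice to inform the rest.
\end{observation}

In particular $b(G,s)\leq n-1$, so we assume that the input satisfies $t\leq n-1$.

\section{Exact Algorithm for \probTB}\label{sec:exact}

\paragraph{Proof of Theorem~\ref{thm:exact}.}
Let $f_i(v,X)=1$ if $v\in X$ and all of $G[X]$ can be informed from $v$ within $i$ rounds, and let $f_i(v,X)=0$ otherwise. We need $f_t(s,V(G))$. We have $f_0(v,X)=1$ exactly when $X=\{v\}$. For $i\geq 1$, we have $f_i(v,X)=1$ if and only if
\[
f_{i-1}(v,X)+\sum_{u\in N_G(v)}\ \sum_{Y\subseteq X}f_{i-1}(u,Y)\,f_{i-1}(v,X\setminus Y)>0.
\]
Indeed, in the first round of a tree protocol, $v$ is either idle or calls a neighbor $u$, and in the second case we take for $Y$ the subtree rooted at $u$. Conversely, after $v$ calls $u$, protocols for $Y$ and $X\setminus Y$ can run in parallel.

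There are $3^n$ pairs $Y\subseteq X$, so direct evaluation takes $3^n\cdot n^{\Oh(1)}$ time. Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK07} showed that, for $\{0,1\}$-valued functions $g,h$ on the subsets of an $n$-set, the sums $\sum_{Y\subseteq X}g(Y)h(X\setminus Y)$ for all $X$ can be computed in total time $2^n\cdot n^{\Oh(1)}$. Applying this for each $i$, $v$, and $u$ proves the theorem.\qed

\section{\probTB parameterized by the cyclomatic number}\label{sec:cyc}

This section proves Theorem~\ref{thm:cyc}. We solve a slightly more general problem, in which each vertex $v$ has a set $R(v)\subseteq\{1,\ldots,t+1\}$ of \emph{reserved} rounds, with $t+1\in R(v)$. A protocol is \emph{valid} if every vertex $v$
\begin{itemize}
\item[(i)] is informed before round $\min R(v)$, and
\item[(ii)] makes no call in a round of $R(v)$.
\end{itemize}
The task is to decide whether a valid protocol exists. \probTB is the case in which $R(v)=\{t+1\}$ for all $v$. The other reserved rounds will stand for calls to deleted leaves.

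\begin{reduction}\label{rule:leaf}
Let $u\neq s$ be a vertex of degree one, with neighbor $v$. Let $r$ be the largest integer such that $1\leq r<\min R(u)$ and $r\notin R(v)$. If there is no such integer, answer no. Otherwise, delete $u$ and add $r$ to $R(v)$.
\end{reduction}

\begin{lemma}\label{lem:leaf}
Reduction Rule~\ref{rule:leaf} is safe.
\end{lemma}

\begin{proof}
In a valid protocol for the new instance, $v$ is informed before round $r$ and is idle in round $r$. Letting $v$ call $u$ in that round gives a valid protocol for the old instance.

Conversely, take a valid tree protocol for the old instance. In it, $u$ makes no call and is called by $v$ in some round $q$. By validity, $q<\min R(u)$ and $q\notin R(v)$, so $r$ exists and $q\leq r$. Delete this call. If $v$ still makes a call in round $r$, move it to the vacated round $q$. No remaining vertex is informed later than before, and $v$ is informed before round $r$ and is idle in round $r$. Hence the protocol is valid for the new instance.
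\end{proof}

Say that a vertex $v$ is \emph{active} in round $r$ if it is informed, has an uninformed neighbor, and $r\notin R(v)$. A protocol is \emph{greedy} if in each round every active vertex calls an uninformed neighbor, and no other calls are made. Several vertices may choose the same neighbor.

\begin{lemma}\label{lem:greedy}
If there is a valid protocol, then there is a valid greedy protocol.
\end{lemma}

\begin{proof}
Modify the rounds $r=1,\ldots,t$ in this order. First delete the calls of round $r$ to informed vertices, so that all remaining callers are active. Then let every active vertex without a call in round $r$ call an uninformed neighbor. These changes leave earlier rounds untouched, delay no vertex, and use no reserved round. So the protocol stays valid, and at the end it is greedy.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cyc}}

We may assume that the cyclomatic number of $G$ is exactly $k$. Apply Reduction Rule~\ref{rule:leaf} as long as possible. If it never answers no, let $H$ be the resulting graph. Each application removes one vertex and one edge, so $H$ is connected and has cyclomatic number $k$. If $s$ is its only vertex, the empty protocol is valid and we answer yes. Otherwise, put
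\[
c(s)=d_H(s)\qquad\text{and}\qquad c(v)=d_H(v)-1\quad\text{for }v\neq s.
\]
As the rule does not apply, $c(v)\geq 1$ for all $v$. By Lemmas~\ref{lem:leaf} and~\ref{lem:greedy}, it suffices to list the greedy protocols of $H$ and test each one for validity.

When a vertex $v$ makes its $j$-th call in a greedy protocol, it has at most $c(v)-j+1$ uninformed neighbors. This is because the $j-1$ neighbors that it called earlier are informed, and if $v\neq s$, so is one more neighbor, from which $v$ got the message. Fix an order on $V(H)$. For $1\leq j\leq c(v)$, let
\[
a(v,j)\in\{1,\ldots,c(v)-j+1\}
\]
be the rank of the target of the $j$-th call of $v$ among the neighbors of $v$ that are uninformed at that moment. If $v$ makes no $j$-th call, let $a(v,j)=1$. The protocol can be recovered from the table $a$ in polynomial time by simulating it round by round. We therefore run the simulation on each of the $\prod_v c(v)!$ possible tables, discarding a table if it asks for a rank that is not available.

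It remains to bound this product. Write each $c(v)!$ as the product of the $c(v)-1$ factors $2,3,\ldots,c(v)$, and list these factors vertex after vertex. The list has
\[
\sum_{v\in V(H)}(c(v)-1)=2|E(H)|-2|V(H)|+1=2k-1
\]
entries, and its $i$-th entry is at most $i+1$. Thus $\prod_v c(v)!\leq(2k)!$, and the running time is $(2k)!\cdot n^{\Oh(1)}$.\qed

\section{\probTB parameterized by the vertex cover number}\label{sec:vc}

The argument of this section is a shortened form of the one in~\cite{BFV26}.

\paragraph{Proof of Theorem~\ref{thm:vc}.}
Let $S$ consist of $s$ and the endpoints of a maximal matching. Then $|S|\leq 2k+1$, and $I=V(G)\setminus S$ is independent.

Consider a tree protocol that informs all vertices. We may assume that each vertex calls its children in consecutive rounds as soon as it is informed, so the protocol is given by a spanning tree with ordered children. At most $2k$ vertices of $I$ have children, since all their children lie in $S\setminus\{s\}$. The other vertices of $I$ are leaves with parents in $S$, and we move them to the ends of their parents' orders. This delays no other vertex, and hence does not delay the last call of any parent. So we may look for a protocol that consists of an ordered tree on $S$ and at most $2k$ vertices of $I$, followed at each vertex of $S$ by calls to leaves in $I$.

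A \emph{template} is an ordered tree $T$ rooted at $s$ whose vertices are those of $S$ and at most $2k$ \emph{placeholders}, such that no two placeholders are adjacent and every edge inside $S$ belongs to $G$. There are $2^{\Oh(k\log k)}$ templates, and we try them all. A template determines the round in which each of its vertices is informed, and we discard it if one of these rounds exceeds $t$. Call $(v,r)$ a \emph{spare call} if $v\in S$, $r\leq t$, and round $r$ comes after $v$ and all its children in $T$ are informed.

Form a bipartite graph with $I$ on one side, and the placeholders and spare calls on the other. Join $u\in I$ to a placeholder $q$ if $N_T(q)\subseteq N_G(u)$, and to a spare call $(v,r)$ if $uv\in E(G)$. A matching that saturates $I$ and all placeholders turns $T$ into a protocol informing all of $G$. Conversely, a protocol of the form above gives such a matching for its own template. To test for the matching, reject $T$ if $I$ is the larger side. Otherwise, balance the sides by adding dummy vertices adjacent to all spare calls, and look for a perfect matching. This takes polynomial time per template.\qed

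\section{A kernel for the parameter $k=n-t$}\label{sec:kernel}

We now prove Theorem~\ref{thm:kernel}. Throughout, $n$ and $k=n-t$ refer to the current instance, and we always use the first rule that applies. The first rule is safe because $b(G,s)\leq n-1$.

\begin{reduction}\label{rule:trivial}
If $k\leq 1$, answer yes.
\end{reduction}

For $v\neq s$, let $A_v$ be the vertex set of the component of $G-v$ that contains $s$, and let $B_v=V(G)\setminus A_v$. Both sets induce connected graphs, and $v\in B_v$.

\begin{reduction}\label{rule:cut}
If $|B_v|\geq k$ for some $v\neq s$, replace $(G,s,t)$ by $(G[B_v],v,t-d)$, where $d=\dist_G(s,v)$.
\end{reduction}

\begin{lemma}\label{lem:cut}
Reduction Rule~\ref{rule:cut} is safe and does not increase $k$.
\end{lemma}

\begin{proof}
A shortest $(s,v)$-path has $d$ vertices in $A_v$, so $d\leq|A_v|\leq n-k=t$. Hence the new deadline is nonnegative, and the new parameter is $k-|A_v|+d\leq k$.

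The message can enter $B_v$ only through $v$, and not before round $d$. So $b(G,s)\leq t$ implies $b(G[B_v],v)\leq t-d$. For the converse, send the message along a shortest $(s,v)$-path in the first $d$ rounds, and then inform $G[B_v]$ in $t-d$ rounds. In parallel, Observation~\ref{obs:slow} lets us finish $G[A_v]$ by round $d+(|A_v|-d)\leq t$.
\end{proof}

\begin{reduction}\label{rule:comp}
If $G-s$ has $p\geq k$ components, answer yes if $p\leq t$, and no otherwise.
\end{reduction}

\begin{lemma}\label{lem:comp}
Reduction Rule~\ref{rule:comp} is safe.
\end{lemma}

\begin{proof}
The source must call every component, so $p\leq t$ is necessary. Suppose that $p\leq t$, and let the components have sizes $n_1\geq\dots\geq n_p$. If $s$ calls the $i$-th component in round $i$, then by Observation~\ref{obs:slow} this component can be finished by round $i+n_i-1$. If $n_i=1$, this is at most $p\leq t$. If $n_i\geq 2$, then $n-1\geq 2(i-1)+n_i+(p-i)$, and so $i+n_i-1\leq n-p\leq t$.
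\end{proof}

\begin{lemma}\label{lem:bound}
If none of the three rules applies and $n>4k$, then $b(G,s)\leq t$.
\end{lemma}

\begin{proof}
In each round, call along a maximum matching between the informed and the uninformed vertices, until all are informed. Say that a round is \emph{slow} if this matching has only one edge. A bipartite graph without two disjoint edges has a vertex that meets all its edges. So in a slow round, some vertex $v$ meets all edges between informed and uninformed vertices.

If $v\neq s$, then every path from $s$ to an uninformed vertex contains $v$. All uninformed vertices thus lie in $B_v$, and $|B_v|<k$. Hence the round is one of the last $k-1$.

If $v=s$, then each component of $G-s$ is entirely informed or entirely uninformed. The round therefore makes the first call into some component, and there are at most $k-1$ components.

So fewer than $2k$ rounds are slow, and each other round informs at least two vertices. If the protocol takes $r$ rounds, then $2r-2k\leq n$, which gives $r\leq n/2+k<n-k=t$.
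\end{proof}

\paragraph{Proof of Theorem~\ref{thm:kernel}.}
Each rule runs in polynomial time and either answers or removes a vertex, and $k$ never increases. When no rule applies, we answer yes if $n>4k$, which is correct by Lemma~\ref{lem:bound}. Otherwise, we output the current instance.\qed

\section{Conclusion}\label{sec:concl}

The algorithm of Theorem~\ref{thm:cyc} is an exhaustive search preceded by the removal of leaves. Our count of its search space is exact: if $G$ consists of $k$ long cycles that share only $s$, and $t\geq 2k$, then there are $(2k)!$ greedy protocols. A faster algorithm would therefore have to avoid listing them. Can \probTB be solved in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time on graphs of cyclomatic number $k$?

For the parameter $k=n-t$, Theorems~\ref{thm:exact} and~\ref{thm:kernel} together give running time $16^k\cdot n^{\Oh(1)}$. We have not tried to optimize the size of the kernel, and it would be interesting to know how far the constant $4$ can be lowered.

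\end{document}
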